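\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{conjB}{Conjecture B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{thmE}{Theorem E}
\newtheorem*{thmF}{Theorem F}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bR}{\mathbb R}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\OP}{\mathbb{OP}}
\newcommand{\scal}{\operatorname{scal}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tmf}{\mathrm{tmf}}
\newcommand{\TMF}{\mathrm{TMF}}
\newcommand{\str}{\mathrm{string}}
\newcommand{\hA}{\widehat A}
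\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Highly connected manifolds with positive $p$-curvature\\
and non-zero Witten genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a closed Riemannian $n$-manifold. The $p$-curvature of $M$
interpolates between scalar curvature ($p=0$) and sectional curvature
($p=n-2$). Botvinnik and Labbi conjectured that the
$\tmf$-valued Witten genus is the exact obstruction to positive
$2$-curvature on $3$-connected string manifolds. We show that this
conjecture fails, and that it cannot be repaired by raising $p$ or the
connectivity. For every $\ell$, and in every large dimension $n$
divisible by $4$, there is an $\ell$-connected manifold with non-zero
Witten genus which has positive $p$-curvature and positive
$\sigma_k$-curvature for all $p,k\le c(\ell)n$. For every $p$, we prove
that the $\hA$-genus is the only obstruction in $BO\la\ell\ra$-bordism
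up to nilpotence, and that at most $O(p)$ coefficients of the Witten
genus are forced to vanish, however large the dimension. For
$2\le p\le5$ this gives a classification, up to multiples and in large
dimensions, in terms of a single integer depending on $p$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

For simply connected manifolds of dimension at least $5$, the existence
problem for positive scalar curvature (psc) is solved. The surgery
theorem of Gromov--Lawson \cite{GL} and Schoen--Yau \cite{SY} turns it
into a question about bordism. In the spin case the
Lichnerowicz--Hitchin obstruction
$\alpha\colon\Omega^{\mathrm{spin}}_n\to KO_n$ \cite{Li,Hi} was shown to
be complete by Stolz \cite{St92}. One expects stronger curvature
conditions to bring further obstructions. The best-known prediction is
Stolz's conjecture \cite{St96} that the Witten genus of a string
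manifold with positive Ricci curvature vanishes.

The $p$-curvatures of Labbi \cite{La} are a natural test case, because
surgery still applies to them. Let $V\subset T_xM$ be a $p$-plane,
$0\le p\le n-2$, and let $e_1,\dots,e_{n-p}$ be an orthonormal basis of
$V^\perp$. The \emph{$p$-curvature} of $V$ is
\[
s_p(V)=\sum_{i\ne j}K(e_i,e_j),
\]
where $K$ is the sectional curvature. Thus $s_0=\scal$, and $s_{n-2}$ is
twice the sectional curvature. The condition $s_p>0$ becomes stronger as
$p$ grows, and it survives surgeries of codimension at least $p+3$
\cite{La}.

\medskip
\noindent
{\bf Notation.} {\it Manifolds are smooth, and are closed unless they
are bordisms. We write $\Omega^{\la\ell\ra}_*$ for the bordism ring of
the $(\ell-1)$-connected cover $BO\la\ell\ra$ of $BO$, so that
$\Omega^{\la4\ra}_*=\Omega^{\mathrm{spin}}_*$ and
$\Omega^{\la8\ra}_*=\Omega^{\str}_*$. The Witten genus is denoted by
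$W(M)\in\bZ[[q]]$, and its refinement to topological modular forms by
$\tau\colon\Omega^{\str}_*\to\pi_*\tmf$.}

\medskip
Botvinnik and Labbi \cite{BL} applied the surgery method to highly
connected manifolds. Using Cayley plane bundles they obtained the
following.

\begin{thmA}[{\cite[Corollary B]{BL}}]
Let $2\le p\le5$, and let $M$ be a $(p+1)$-connected string manifold of
dimension at least $2p+5$. If $W(M)=0$, then some connected sum
$M\#\cdots\#M$ admits positive $p$-curvature.
\end{thmA}

This led them to the following analogue of Stolz's conjecture.

\begin{conjB}[{\cite[Conjecture C]{BL}}]
A $3$-connected string manifold $M$ of dimension at least $9$ admits
positive $2$-curvature if and only if $\tau([M])=0$.
\end{conjB}

They propose the same statement for the second Gauss--Bonnet curvature
$h_4$, and they develop a parallel theory for larger $p$ and higher
connectivity. We show that the ``only if'' part fails in all of these
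settings. It also fails for the $\sigma_k$-curvatures. Here a metric is
called \emph{$\Gamma_k$-positive} if the elementary symmetric functions
$\sigma_1,\dots,\sigma_k$ of the eigenvalues of its Schouten tensor are
everywhere positive; see \cite{BL2} for $k=2$. Our main result is
(see Theorem~\ref{thm:main}):

\begin{thmC}
For every $\ell\ge3$ there is $c>0$ with the following property. In
every sufficiently large dimension $n$ divisible by $4$, there is an
$\ell$-connected string manifold $M^n$ with $W(M)\ne0$ and a metric on
$M$ which has positive $p$-curvature for all $p\le cn$ and is
$\Gamma_k$-positive for all $k\le cn$.
\end{thmC}

One may then ask whether some other genus takes the place of $W$. Let
$I_p^{\la\ell\ra}\subset\Omega_*^{\la\ell\ra}$ be the ideal of classes
represented by manifolds with positive $p$-curvature. For $p=2$ and
$\ell=8$, the quotient by this ideal is the ``geometrical genus'' of
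\cite{BL}. We compute the quotient modulo nilpotent elements (see
Theorem~\ref{thm:radical}):

\begin{thmD}
For all $p\ge0$ and $\ell\ge4$, the radical of $I_p^{\la\ell\ra}$ is the
kernel of the $\hA$-genus. Hence every genus with values in a reduced
ring which vanishes on $I_p^{\la\ell\ra}$ factors through $\hA$.
\end{thmD}

The Witten genus of a string $n$-manifold is a modular form of weight
$n/2$, so its vanishing amounts to about $n/24$ linear conditions. The
number of these which really follow from positive $p$-curvature is
bounded independently of $n$ (see Theorem~\ref{thm:class}):

\begin{thmE}
There is an absolute constant $C$, and for each $p\ge1$ an integer $m_p$
with $1\le m_p\le\lceil Cp\rceil$, such that the following hold in all
sufficiently large dimensions $n$ divisible by $4$.
\begin{enumerate}
\item A rational modular form $f$ of weight $n/2$ has a non-zero
multiple which is the Witten genus of a string $n$-manifold with
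positive $p$-curvature if and only if $f=O(q^{m_p})$.
\item If $2\le p\le5$ and $M^n$ is a $(p+1)$-connected string manifold,
then some connected sum $M\#\cdots\#M$ admits positive $p$-curvature if
and only if $W(M)=O(q^{m_p})$.
\end{enumerate}
\end{thmE}

The torsion information in $\tau$ gives no obstruction either, once we
pass to the $576$-periodic theory $\TMF$ (see Theorem~\ref{thm:TMF}):

\begin{thmF}
Let $p\ge0$. Up to periodicity, every element of $\pi_*\TMF$ is the
image under $\tau$ of a $7$-connected string manifold with positive
$p$-curvature.
\end{thmF}

The geometric input is elementary. In a product of many psc manifolds of
bounded geometry, the scalar curvatures add up, while discarding $p$
directions costs only $O(p)$. So the $p$-curvature is positive once the
number of factors is a large multiple of $p$. Genera are multiplicative,
and Stolz's theorem supplies psc factors with non-zero Witten genus.

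It has long been known that psc alone does not force $W$ to vanish; see
\cite{St96,De}. Recently Y.~Li \cite{YLi} constructed a Cayley plane
bundle with fibrewise psc whose total space has $W\neq0$. That result
concerns scalar curvature and does not give positive $p$-curvature. In
the opposite direction, Bettiol and Goodman \cite{BG} found conditions
on the eigenvalues of the curvature operator which do force $W=0$.

We should state what is not proved here. We do not determine the
integers $m_p$, and we give no numerical values for $c$ and $C$, which
depend on a metric furnished by Stolz's theorem. Our metrics need not
have positive Ricci curvature, so the paper has no bearing on Stolz's
conjecture itself.

\section{The Product Theorem}\label{sec:product}

This section contains all the geometry that we need. Its main result is
the following.

\begin{theorem}[Product Theorem]\label{thm:product}
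Let $X$ be a psc manifold of dimension $d\ge2$, with its metric scaled
so that $|K|\le1$. Let $s>0$ be the minimum of its scalar curvature, and
put
\[
c_X=\frac{s^2}{128\,d^3}.
\]
Let $N\ge2$ and let $Y$ be any manifold, possibly a point. Then
$X^N\times Y$ has a metric which has positive $p$-curvature for all
$p\le c_XN$ and is $\Gamma_k$-positive for all $1\le k\le c_XN$.
\end{theorem}

\subsection{Background on $p$-curvature}
Let $R$ be an algebraic curvature tensor on a Euclidean space $E$, with
the sign convention $K(e_i,e_j)=R_{ijij}$. For a symmetric endomorphism
$Q$ of $E$, set
\[
s_R(Q)=\sum_{i,j,k,l}R_{ijkl}\,Q_{ik}Q_{jl}.
\]
This does not depend on the orthonormal basis. If $Qe_i=q_ie_i$, then
\begin{equation}\label{eq:diag}
s_R(Q)=\sum_{i\ne j}q_iq_j\,K(e_i,e_j).
\end{equation}
In particular $s_p(V)=s_R(Q)$ when $Q$ is the orthogonal projection onto
$V^\perp$.

Suppose that $R=\bigoplus_aR_a$ on an orthogonal sum $E=\bigoplus_aE_a$,
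as for a Riemannian product. Then $R_{ijkl}=0$ unless all four indices
belong to the same summand. Therefore
\begin{equation}\label{eq:sum}
s_R(Q)=\sum_as_{R_a}(Q_a),
\end{equation}
where $Q_a\colon E_a\to E_a$ are the diagonal blocks of $Q$.

The next lemma is due to Labbi \cite{La}; see also \cite{BL}. We include
the short proof.

\begin{lemma}\label{lem:bundle}
Let $F$ be a Riemannian manifold with positive $p$-curvature.
\begin{enumerate}
\item $F$ has positive $j$-curvature for all $j\le p$.
\item If a compact Lie group $G$ acts isometrically on $F$, then the
total space of every $F$-bundle with structure group $G$ admits positive
$p$-curvature. In particular so does $F\times Y$ for every $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $U\subset T_xF$ be a subspace of dimension $m\ge3$ with a chosen
orthonormal basis. If we add up the sums $\sum_{i\ne j}K(e_i,e_j)$ over
the $m$ coordinate hyperplanes of $U$, we get $m-2$ times the
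corresponding sum for $U$. So $s_p>0$ implies $s_{p-1}>0$.

(2) We first show that the tensor $R_F\oplus0$ on $T_xF\oplus\bR^b$ has
positive $p$-curvature. Let $V$ be a $p$-plane, let $Q$ be the
projection onto $V^\perp$, and let $Q_1$ be its block on $T_xF$. By
\eqref{eq:sum}, $s_p(V)=s_{R_F}(Q_1)$. The eigenvalues of $Q_1$ lie in
$[0,1]$. Since $Q_1$ is the identity on $T_xF\cap V^\perp$, at most $p$
of them differ from $1$. The expression \eqref{eq:diag} is affine in
each eigenvalue. Hence $s_{R_F}(Q_1)$ is a convex combination of
$j$-curvatures of $F$ with $j\le p$, and it is positive by (1).

Now give the total space a connection metric with totally geodesic
fibres $F$, and multiply the metric of the base by $t^2$. By O'Neill's
formulas \cite[Chapter 9]{Be}, the curvature tensors converge uniformly
to $R_F\oplus0$ as $t\to\infty$. The condition $s_p>0$ is open and $F$
is compact, so it holds for large $t$.
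\end{proof}

\subsection{Proof of Theorem \ref{thm:product}}
Let $n=Nd+\dim Y$. Give $X^N$ the product metric, and give $Y$ any
metric multiplied by $t^2$. As $t\to\infty$ the curvature tensors
converge uniformly to
\[
R=R_1\oplus\dots\oplus R_N\oplus0,
\]
where each $R_a$ is the curvature tensor of $X$ at some point. These
limits form a compact family, and the conditions in the theorem are
open. So it is enough to verify them for such an $R$. Note that
$s\le d(d-1)$.

\smallskip
\noindent\emph{The $p$-curvature.}
Let $P$ be the projection onto a $p$-plane $V$, with diagonal blocks
$P_1,\dots,P_N$ on the copies of $X$. All diagonal blocks of $P$ have
eigenvalues in $[0,1]$, so $\sum_a\tr P_a\le\tr P=p$. Let
$t_1,\dots,t_d$ be the eigenvalues of $P_a$. We have
$0\le1-(1-t_i)(1-t_j)\le t_i+t_j$ and $|K|\le1$. Thus \eqref{eq:diag}
gives
\[
s_{R_a}(1-P_a)\ \ge\ \scal(R_a)-\sum_{i\ne j}(t_i+t_j)
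\ \ge\ s-2(d-1)\tr P_a .
\]
Summing over $a$ and using \eqref{eq:sum}, we obtain
\begin{equation}\label{eq:pbound}
s_p(V)\ \ge\ Ns-2(d-1)p .
\end{equation}
This is positive for $p\le Ns/(2d)$. Since $s\le d^2$, we have
$c_X\le s/(2d)$, and the first assertion follows.

\smallskip
\noindent\emph{The $\sigma_k$-curvatures.}
The Schouten tensor is a positive multiple of $\Ric-\theta g$, where
$\theta=\scal(R)/(2(n-1))$. The eigenvalues of $\Ric$ have absolute
value at most $d-1$, and at most $Nd$ of them are non-zero. Also
\[
0<\theta\le\frac{Nd(d-1)}{2(Nd-1)}\le d-1 .
\]
So the eigenvalues $\lambda_1,\dots,\lambda_n$ of
$(\Ric-\theta g)/(2d)$ satisfy $|\lambda_i|\le1$. Their sum is
\[
S=\frac1{2d}\cdot\frac{n-2}{2(n-1)}\,\scal(R)\ \ge\ S_0:=\frac{Ns}{8d}.
\]
Moreover
$|\Ric-\theta g|^2=|\Ric|^2+\theta^2\bigl(n-4(n-1)\bigr)\le|\Ric|^2\le Nd^3$.
Hence $T:=\sum\lambda_i^2\le Nd/4$.

By Lemma~\ref{lem:sym} in the Appendix, $\sigma_1,\dots,\sigma_k$ are
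positive as long as $k\le S^2/(6S+4T)$. This bound increases with $S$,
and $S_0\le Nd/8$. It is therefore at least
\[
\frac{S_0^2}{6S_0+Nd}\ \ge\ \frac{S_0^2}{2Nd}\ =\ c_XN .
\]
This proves the theorem. \hfill$\Box$

\section{Reduction to the $\hA$-genus}\label{sec:Ahat}

We now pass from metrics to bordism classes. Throughout this section
$\ell\ge4$.

\begin{definition}
For $n\ge p+2$, let $I^{\la\ell\ra}_{p,n}\subset\Omega^{\la\ell\ra}_n$
consist of the classes represented by a (possibly disconnected) manifold
with positive $p$-curvature. For $n<p+2$ let $I^{\la\ell\ra}_{p,n}=0$.
Put $I_p^{\la\ell\ra}=\bigoplus_nI^{\la\ell\ra}_{p,n}$.
\end{definition}

Each $I^{\la\ell\ra}_{p,n}$ is a subgroup: it contains the class of the
round sphere, and it is closed under disjoint union and under reversal
of the structure. By Lemma~\ref{lem:bundle}, $I_p^{\la\ell\ra}$ is an
ideal. We regard the $\hA$-genus as a graded ring homomorphism
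$\Omega_*^{\la\ell\ra}\to\bZ[t]$, with $t$ in degree $4$. The main
result of this section is:

\begin{theorem}\label{thm:radical}
For every $p\ge0$, the radical of $I_p^{\la\ell\ra}$ is $\ker\hA$.
\end{theorem}

\subsection{Background on surgery}
We use the following two theorems.

\begin{theorem}[Stolz \cite{St92}]\label{thm:stolz}
A simply connected spin manifold $X$ of dimension at least $5$ admits
psc if and only if $\alpha(X)=0$.
\end{theorem}

\begin{theorem}[Labbi \cite{La}]\label{thm:labbi}
If $M_0$ admits positive $p$-curvature and $M_1$ is obtained from $M_0$
by a surgery of codimension at least $p+3$, then $M_1$ admits positive
$p$-curvature.
\end{theorem}

The second of these makes the ideal $I_p^{\la\ell\ra}$ decisive for
highly connected manifolds.

\begin{corollary}[{\cite[Sections 3 and 4]{BL}}]\label{cor:bordism}
Let $\ell\ge p+3$, and let $M$ be a $(p+1)$-connected
$BO\la\ell\ra$-manifold of dimension $n\ge2p+5$. Then $M$ admits
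positive $p$-curvature if and only if $[M]\in I_p^{\la\ell\ra}$.
\end{corollary}

\begin{proof}
Let $Z$ be a $BO\la\ell\ra$-bordism to $M$ from a manifold $M_0$ with
positive $p$-curvature. The space $BO\la\ell\ra$ is $(p+2)$-connected
and $2(p+2)<\dim Z$. So surgeries in the interior make $Z$
$(p+2)$-connected, and then the pair $(Z,M)$ is $(p+2)$-connected. By
\cite[Theorem 3]{Wa}, $Z$ is built from a collar on $M$ with handles of
index at least $p+3$. Read from $M_0$, these are surgeries of
codimension at least $p+3$, and Theorem~\ref{thm:labbi} applies. The
converse is trivial.
\end{proof}

\subsection{Proof of Theorem \ref{thm:radical}}
Positive $p$-curvature implies psc, so $I_p^{\la\ell\ra}\subset\ker\hA$
by Lichnerowicz's theorem. Since $\bZ[t]$ is reduced, the radical of
$I_p^{\la\ell\ra}$ also lies in $\ker\hA$.

Conversely, $\ker\hA$ is generated by homogeneous elements $x$ of
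positive degree. For such an $x$, the class $\alpha(x)\in KO_*$ is
torsion. Torsion elements of $KO_*$ are multiples of $\eta$, and
$\eta^3=0$. As $\alpha$ is multiplicative, $\alpha(x^5)=0$. The class
$x^5$ has degree at least $5$, and after surgery on $0$- and $1$-spheres
it is represented by a simply connected manifold $X$. By
Theorem~\ref{thm:stolz}, $X$ admits psc. By Theorem~\ref{thm:product},
$X^N$ admits positive $p$-curvature for large $N$. Hence
$x^{5N}\in I_p^{\la\ell\ra}$. \hfill$\Box$

\medskip
A homomorphism to a reduced ring which kills an ideal also kills its
radical. So Theorem D follows.

\section{The Botvinnik--Labbi conjecture}\label{sec:conj}

In this section we construct the counterexamples.

\begin{theorem}\label{thm:main}
Let $\ell\ge3$. There are $c>0$ and $n_0$ such that, for every
$n\ge n_0$ divisible by $4$, some $\ell$-connected string manifold $M^n$
with $W(M)\ne0$ has a metric with positive $p$-curvature for all
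$p\le cn$ which is $\Gamma_k$-positive for all $k\le cn$.
\end{theorem}

\subsection{Background on the Witten genus}
The Witten genus is the multiplicative genus with characteristic series
\begin{equation}\label{eq:witten}
\exp\Bigl(\sum_{j\ge1}\frac{2G_{2j}(q)}{(2j)!}\,x^{2j}\Bigr),
\qquad
G_{2j}(q)=-\frac{B_{2j}}{4j}+\sum_{m\ge1}\Bigl(\sum_{r\mid m}r^{2j-1}\Bigr)q^m,
\end{equation}
where the $B_{2j}$ are the Bernoulli numbers; see \cite{Za}. Its
constant term is the $\hA$-genus. On a string $n$-manifold it is a
modular form of weight $n/2$ for $SL_2(\bZ)$. Let
$E_{2j}=1-(4j/B_{2j})q+\cdots$ be the multiple of $G_{2j}$ with constant
term $1$. The ring of rational modular forms is $\bQ[E_4,E_6]$. A form
is $O(q^N)$ exactly when it is divisible by $\Delta^N$, where
$\Delta=(E_4^3-E_6^2)/1728=q+\cdots$.

For each $j\ge2$ there is a $(2j-1)$-connected almost parallelizable
manifold $P_j$ of dimension $4j$ with non-zero signature \cite{KM}. One
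takes a boundary connected sum of copies of the $E_8$-plumbing whose
boundary is the standard sphere, and caps it off with a disk. The
manifold $P_j$ is string. All its Pontryagin classes vanish except
$p_j$, and $p_j\ne0$ by the signature theorem. Only the $j$-th term of
\eqref{eq:witten} contributes, so
\begin{equation}\label{eq:Pj}
W(P_j)=a_jE_{2j},\qquad a_j=\hA(P_j)\in\bZ\setminus\{0\}.
\end{equation}
We orient $P_j$ so that $a_j>0$.

\begin{proposition}\label{prop:X}
For every $r\ge3$ there is a $(2r-1)$-connected psc string manifold
$X_r$ of dimension $8r$ with $W(X_r)\ne0$. The form $W(X_3)$ is a
non-zero multiple of $\Delta$.
\end{proposition}

\begin{proof}
Let $X_r$ be the connected sum of $a_{2r}$ copies of $P_r\times P_r$ and
$a_r^2$ copies of $-P_{2r}$. It is $(2r-1)$-connected, hence string. By
\eqref{eq:Pj},
\[
W(X_r)=a_r^2a_{2r}\bigl(E_{2r}^2-E_{4r}\bigr)
=a_r^2a_{2r}\Bigl(\frac{8r}{B_{4r}}-\frac{8r}{B_{2r}}\Bigr)q+O(q^2).
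\]
Euler's formula for $\zeta(2j)$ shows that, for $j\ge3$,
\[
\Bigl|\frac{B_{2j+2}}{B_{2j}}\Bigr|
=\frac{(2j+1)(2j+2)\,\zeta(2j+2)}{4\pi^2\,\zeta(2j)}
\ \ge\ \frac{56}{4\pi^2\zeta(6)}\ >\ 1 .
\]
So $B_{2r}\ne B_{4r}$ and $W(X_r)\ne0$. The constant term $\hA(X_r)$ is
zero, and in dimension $8r$ this means $\alpha(X_r)=0$. Thus $X_r$
admits psc by Theorem~\ref{thm:stolz}. Finally, every cusp form of
weight $12$ is a multiple of $\Delta$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Choose $r\ge3$ with $2r-1\ge\ell$, and fix a psc metric on $X=X_r$. For
large $n$ divisible by $4$, write
\[
n=8rN+4j,\qquad r\le j<3r,\quad N\ge2,
\]
and put $M=X^N\times P_j$. This is an $\ell$-connected string manifold,
and
\[
W(M)=a_j\,W(X)^NE_{2j}\ne0 .
\]
For $n\ge24r$ we have $N\ge n/(16r)$. So Theorem~\ref{thm:product} gives
the required metric, with $c=c_X/(16r)$. \hfill$\Box$

\begin{corollary}
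Conjecture B is false. It remains false if positive $2$-curvature is
replaced by any of the following conditions, and if the connectivity is
raised to any fixed level: positive $p$-curvature for a fixed $p$;
$\Gamma_k$-positivity for a fixed $k$; positive $h_4$; or all of these
together.
\end{corollary}

\begin{proof}
The Witten genus factors through $\tau$, so $\tau([M])\ne0$ for the
manifolds of Theorem~\ref{thm:main}. The curvature $h_4$ is the sum of a
positive multiple of $\sigma_2$ and a positive multiple of the squared
norm of the Weyl tensor. So $\Gamma_2$-positivity implies $h_4>0$.
\end{proof}

\subsection{Topological modular forms}
We recall two facts. There is a class $\delta\in\pi_{576}\tmf$ whose
modular form is $\Delta^{24}$, and $\pi_*\TMF=\pi_*\tmf[\delta^{-1}]$;
see \cite{Ho,DFHH}. The ring homomorphism $\tau$ is surjective; this was
announced by Hopkins and Mahowald \cite{Ho} and proved by Devalapurkar
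\cite{Dev}.

\begin{theorem}\label{thm:TMF}
Let $p\ge0$ and $y\in\pi_j\TMF$. For all large $N$ there is a
$7$-connected string manifold $M$ of dimension $j+576N$, with positive
$p$-curvature, such that $\tau([M])=\delta^Ny$ in $\pi_*\TMF$.
\end{theorem}

\begin{proof}
Choose a simply connected string manifold $D$ with $\tau([D])=\delta$.
Then $W(D)=\Delta^{24}$ has no constant term. Since $8$ divides $576$,
we get $\alpha(D)=0$, and $D$ admits psc by Theorem~\ref{thm:stolz}.

Choose $a\ge0$ and a string manifold $Y$ with $\tau([Y])=\delta^ay$. By
Theorem~\ref{thm:product}, the manifold $D^{N-a}\times Y$ admits
positive $p$-curvature for large $N$. Its image under $\tau$ is
$\delta^Ny$. Since $BO\la8\ra$ is $7$-connected, surgeries on spheres of
dimension at most $7$ make it $7$-connected without changing its string
bordism class. For large $N$ these surgeries have codimension at least
$p+3$, so Theorem~\ref{thm:labbi} applies.
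\end{proof}

\section{Classification up to multiples}\label{sec:class}

We abbreviate $I_p=I_p^{\la8\ra}$. Let $C=1/c_{X_3}$, for a fixed psc
metric on the $24$-manifold $X_3$ of Proposition~\ref{prop:X}. Note that
$C>2$.

\begin{definition}\label{def:mp}
For $p\ge1$, let $m_p$ be the smallest order of vanishing at $q=0$ of a
non-zero form $W(M)$, where $M$ runs over the string manifolds with
positive $p$-curvature.
\end{definition}

Such manifolds exist by Theorem~\ref{thm:main}. The following theorem
contains Theorem E.

\begin{theorem}[Classification Theorem]\label{thm:class}
Let $p\ge1$. Then $1\le m_p\le\lceil Cp\rceil$, and there is $n_p$ such
that the following hold for all $n\ge n_p$ divisible by $4$.
\begin{enumerate}
\item A rational modular form $f$ of weight $n/2$ has a non-zero
multiple in $W(I_p)$ if and only if $f=O(q^{m_p})$.
\item If $p\le14$, a class $x\in\Omega_n^{\str}$ has a non-zero multiple
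in $I_p$ if and only if $W(x)=O(q^{m_p})$.
\item If $2\le p\le5$ and $M^n$ is a $(p+1)$-connected string manifold,
then some connected sum $M\#\cdots\#M$ admits positive $p$-curvature if
and only if $W(M)=O(q^{m_p})$.
\end{enumerate}
\end{theorem}

For (2) and (3) we need the result that underlies Theorem A. Recall that
the Cayley plane $\OP^2=F_4/\mathrm{Spin}(9)$ has dimension $16$ and an
$F_4$-invariant metric of positive sectional curvature.

\begin{theorem}[{Jung, Dessai \cite{De}; see also \cite{BL,McT}}]\label{thm:cayley}
The kernel of the Witten genus on $\Omega_*^{\str}\otimes\bQ$ is
generated as an ideal by total spaces of $\OP^2$-bundles with structure
group $F_4$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:class}]
By \eqref{eq:Pj} with $j=2,3$, the homomorphism
$W\colon\Omega^{\str}_*\otimes\bQ\to\bQ[E_4,E_6]$ is onto. Hence the
rational span $J$ of $W(I_p)$ is a homogeneous ideal of $\bQ[E_4,E_6]$.
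Since $W(I_p)$ is a group, a form lies in $J$ exactly when a non-zero
multiple of it lies in $W(I_p)$.

Lichnerowicz's theorem gives $m_p\ge1$. Put $N=\lceil Cp\rceil$. By
Theorem~\ref{thm:product}, $X_3^N$ admits positive $p$-curvature, and
its Witten genus is a non-zero multiple of $\Delta^N$. Therefore
\begin{equation}\label{eq:DeltaN}
\Delta^N\in J\qquad\text{and}\qquad m_p\le N .
\end{equation}

(1) Every form in $J$ is $O(q^{m_p})$ by Definition~\ref{def:mp}. For
the converse, fix a form $f_0\in J$, of weight $w$ say, which vanishes
to order exactly $m_p$. In every sufficiently large even weight there
are monomials $\Delta^iE_4^aE_6^b=q^i+\cdots$ for each $i=0,\dots,N-1$.
So the first $N$ coefficients of a form of large even weight can be
prescribed arbitrarily.

Now let $n$ be large, and let $f=O(q^{m_p})$ have weight $n/2$. Then
$f/f_0\in\bQ[[q]]$, and we can choose a form $h$ of weight $n/2-w$ with
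$h\equiv f/f_0\pmod{q^N}$. The form $f-hf_0$ is $O(q^N)$, so it is
divisible by $\Delta^N$. By \eqref{eq:DeltaN} it lies in $J$, and hence
so does $f$.

(2) The Cayley plane has positive $14$-curvature. By
Lemma~\ref{lem:bundle} and Theorem~\ref{thm:cayley}, the ideal
$I_p\otimes\bQ$ contains the kernel of $W$ when $p\le14$. Thus
$x\otimes1\in I_p\otimes\bQ$ if and only if $W(x)\in J$, and (1)
applies.

(3) The connected sum of $d$ copies of $M$ is $(p+1)$-connected and
represents $d[M]$. Since $p+3\le8$, Corollary~\ref{cor:bordism} applies
with $\ell=8$ once $n\ge2p+5$. It says that this connected sum admits
positive $p$-curvature if and only if $d[M]\in I_p$. Now use (2).
\end{proof}

\begin{remark}
By \eqref{eq:DeltaN}, the hypothesis $W(M)=0$ in Theorem A can be
weakened to $W(M)=O(q^{\lceil Cp\rceil})$ in every dimension
$n\ge2p+5$, not only in large dimensions.
\end{remark}

\begin{remark}
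The sequence $m_p$ is non-decreasing, by Lemma~\ref{lem:bundle}. The
coefficient of $q$ in $W(M)$ is
$\hA(M,T_{\mathbb C}M)-n\hA(M)$. So $m_p>1$ would mean that positive
$p$-curvature on a string manifold forces the index of the Dirac
operator twisted by the tangent bundle to vanish. Our methods do not
decide whether this happens for any fixed $p$.
\end{remark}

\appendix

\section{An estimate for elementary symmetric functions}\label{app:sym}

Here we prove the algebraic fact used in Section~\ref{sec:product}.

\begin{lemma}\label{lem:sym}
Let $\lambda_1,\dots,\lambda_n\in[-1,1]$. Put $S=\sum\lambda_i$ and
$T=\sum\lambda_i^2$, and assume $S>0$. If $k$ is an integer with
\[
1\le k\le\frac{S^2}{6S+4T},
\]
then $\sigma_j(\lambda_1,\dots,\lambda_n)>0$ for $1\le j\le k$.
\end{lemma}

\begin{proof}
Put $\rho=2+2T/S$. The hypothesis says that $k(\rho+1)\le S/2$, and
clearly $T/(\rho-1)\le S/2$. Hence
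\begin{equation}\label{eq:rho}
S-k-\frac{T}{\rho-1}\ \ge\ k\rho .
\end{equation}
For $A\subset\{1,\dots,n\}$, let $\sigma_j(A)$ be the $j$-th elementary
symmetric function of the $\lambda_i$ with $i\in A$, with
$\sigma_0(A)=1$. We prove by induction on $j\le k$ that
\begin{equation}\label{eq:ind}
\sigma_j(A)\ge\rho\,\sigma_{j-1}(A)>0
\quad\text{whenever $A$ omits at most $k-j$ indices.}
\end{equation}
Any such $A$ has $\sigma_1(A)\ge S-k$. Together with \eqref{eq:rho},
this settles the case $j=1$.

Let $j\ge2$, let $A$ be as in \eqref{eq:ind}, and write
$A_i=A\setminus\{i\}$ for $i\in A$. The inductive hypothesis applies to
$A_i$. Since $|\lambda_i|\le1$, it gives
\begin{equation}\label{eq:remove}
\sigma_{j-1}(A)=\sigma_{j-1}(A_i)+\lambda_i\sigma_{j-2}(A_i)
\ \ge\ (\rho-1)\,\sigma_{j-2}(A_i)>0 .
\end{equation}
Now use the identity
$j\sigma_j(A)=\sum_{i\in A}\lambda_i\sigma_{j-1}(A_i)$, together with
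both the equality and the inequality in \eqref{eq:remove}:
\[
j\sigma_j(A)
=\sigma_1(A)\,\sigma_{j-1}(A)-\sum_{i\in A}\lambda_i^2\,\sigma_{j-2}(A_i)
\ \ge\ \Bigl(S-k-\frac T{\rho-1}\Bigr)\sigma_{j-1}(A).
\]
By \eqref{eq:rho} the right-hand side is at least
$k\rho\,\sigma_{j-1}(A)$. As $j\le k$, this proves \eqref{eq:ind}. The
lemma is the case $A=\{1,\dots,n\}$.
\end{proof}

\end{document}
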